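\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1:}}

\begin{document}

\title{Sharp perimeter bounds for the $p$-capacity\\ of plane convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
P\'olya and Szeg\H o conjectured that a flat disc has the least capacity among
convex sets of given surface area. We prove the planar case of the $p$-capacity
version of this conjecture, for every $1<p<2$: segments are the only minimizers.
The sharp constant is computed, and the inequality holds with a remainder
proportional to the area. We also show that the regular $N$-gon has the greatest
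$p$-capacity among $N$-gons of given perimeter. A sharp necessary condition for
the solvability of $-\Delta_pu=V|u|^{p-2}u$ with $V\in L^1$ follows.

\section{Introduction}

Let $K$ be a compact convex subset of $\R^n$, and let $1<p<n$. The $p$-capacity
of $K$ is
$$\cp(K)=\inf\Big\{\int_{\R^n}|\nabla u|^p\,dx:\ u\in C_0^\infty(\R^n),\
u\ge1\text{ on }K\Big\}.$$
For $n=3$ and $p=2$ this is the electrostatic capacity. P\'olya and Szeg\H o
\cite{PS} conjectured that, for fixed surface area, it is least when $K$ is a
flat disc, with both faces counted. The same question arises for every $n$ and
$p$, see \cite{BFL}, \cite{X}. In the plane the flat disc is a segment, and the
surface area is the perimeter. This paper settles that case.

From now on $n=2$ and $1<p<2$. We write $|K|$ for the area of $K$ and $L>0$ for
its perimeter, so that $L=2\ell$ for a segment of length $\ell$. Put
$$\beta=p-1,\qquad \ep=2-p,\qquad a=\ep/2 .$$
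The round disc of perimeter $L$ has capacity
$C(L)=2\pi(\ep/\beta)^{\beta}(L/2\pi)^{\ep}$. For an integer $N\ge2$, let
\begin{equation}\label{B}
B_N(z)=\prod_{j=1}^\infty\frac{2j-1}{2j}\,\frac{R(Nj)+z}{R(Nj-N/2)+z},
\qquad R(m)=\sqrt{a^2+\beta m^2},
\end{equation}
and
$$\gamma_N=B_N(a)^{p}\,B_N(p/2)^{p-2}.$$
The main result is:

\begin{Thm}\label{main}
For every compact convex $K\subset\R^2$ of perimeter $L$,
\begin{equation}\label{PSineq}
\cp(K)\ge\gamma_2\,C(L).
\end{equation}
Equality holds if and only if $K$ is a segment.
\end{Thm}

The inequality is proved in Section 2, with a remainder term. The analogue for
logarithmic capacity, which is at least $L/8$, is due to P\'olya and Schiffer
\cite{PSc} and rests on conformal mapping. As a check on the constant,
$\gamma_2^{1/(2-p)}\to\pi/4$ as $p\to2$, which agrees with their result.

For $1<p<2$, the best explicit lower bound we know of is that of Xiao \cite{X}.
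In the plane it has $(2\beta/p)^\beta$ in place of $\gamma_2$. At $p=3/2$ these
numbers are about $0.82$ and $0.89$. The Brunn--Minkowski inequality of Colesanti
and Salani \cite{CS} shows that segments are optimal among centrally symmetric
sets. Concavity arguments as in \cite{BFL} reduce the general question to a
comparison of triangles with segments, but they do not decide it.

For the three dimensional problem, see \cite{CFG}, \cite{FGP}, \cite{BFL} and the
recent paper \cite{ZZ}. The preprint \cite{LXZ}, on a Minkowski theory for
capacitary volumes, announces the resolution of a conjecture of P\'olya and
Szeg\H o. We have not compared its statement with ours, and nothing from it is
used. We make no claim about $n\ge3$.

\medskip
The same method gives a bound in the other direction. We regard a segment as the
regular polygon with two sides.

\begin{Thm}\label{poly}
Let $N\ge2$, and let $K$ be a convex polygon with at most $N$ sides and
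perimeter $L$. Then
\begin{equation}\label{polyineq}
\cp(K)\le\gamma_N\,C(L).
\end{equation}
Equality holds if and only if $K$ is a regular $N$-gon.
\end{Thm}
\noindent In particular, this evaluates the $p$-capacity of every regular
polygon. Passing to the convex hull shows that \eqref{polyineq} also holds for
nonconvex $N$-gons. Polygonal problems at fixed area are treated in \cite{SZ} for
logarithmic capacity, and in \cite{W} for torsion and the first eigenvalue.

\medskip
Part of our argument resembles the method of Edward, Hudson and Leckband
\cite{EHL}, which we use for Corollary \ref{cor}. They
bound a potential from below by chaining a sharp embedding, Green's identity and
H\"older's inequality, and they read off the optimal potential from the extremal
of the embedding. When the embedding is into bounded functions, that potential is
a Dirac mass \cite[Theorem 2.4]{EHL}.

For $p<2$ there is no such embedding in the plane. But a Legendre transform turns
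the capacity problem into a linear one on a cylinder, in which the length measure
of $\partial K$ plays the part of the potential. The relevant embedding is then
that of $W^{1,2}$ of the circle into continuous functions. Since $\partial K$ is a
closed curve, the optimal potential is a pair of antipodal Dirac masses. This is
the length measure of a segment.

Our tools have earlier sources. The linearization of the planar
$p$-Laplacian in the gradient variables is classical, see \cite{IM}, and it was
combined with the Wiener--Hopf method in \cite{A}. The use of support functions of
level sets follows \cite{CS}. Comparing a kernel with a polynomial, as in Lemma
\ref{circle}, is the linear programming method of Delsarte and Yudin \cite{Y}.
Lemma \ref{profile} is modelled on optimal stopping for L\'evy processes
\cite{Mo}, and Section 3 on Dubinin's dissymmetrization \cite{Du}.

\medskip
For $p<n$, the $L^1$ norm of a potential admitting a nontrivial solution can be
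arbitrarily small \cite[Theorem 2.5]{EHL}. Theorem \ref{main} restores a lower
bound once the solution is large on a convex set.

\begin{Cor}\label{cor}
Let $D\subset\R^2$ be open and bounded, and let $V\in L^1(D)$ be real. Let
$u\in W_0^{1,p}(D)$ be a nontrivial, real, bounded and continuous solution of
$-\Delta_pu=V|u|^{p-2}u$. If $|u|\ge m\|u\|_\infty$ on a compact convex set
$K\subset D$ of perimeter $L$, where $0<m\le1$, then
\begin{equation}\label{lyap}
\|V_+\|_1\ge m^p\,\gamma_2\,C(L).
\end{equation}
For $m=1$, the constant $\gamma_2$ cannot be increased.
\end{Cor}

Section 2 contains the linearization and the lower bounds. Section 3 treats
polygons and completes the proof of Theorem \ref{main}. Corollary \ref{cor} is
proved in Section 4. The appendix lists the facts about capacitary functions that
we use, and solves an extremal problem on the line.

\section{Lower bounds by the perimeter}

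In this section we estimate $\cp(K)$ from both sides by quantities that involve
only the length measure of $K$. We then optimize the lower estimate.

\subsection{The basic theorems}

Let $S^1=\R/2\pi{\bf Z}$ and $e=e(\theta)=(\cos\theta,\sin\theta)$. Let
$h_K(\theta)=\max_{x\in K}x\cdot e$ be the support function of $K$. The
{\it length measure} $\sigma=h_K+h_K''$ is a positive measure on $S^1$, and
\begin{equation}\label{sigma}
\int d\sigma=L,\qquad \int e(\theta)\,d\sigma=0,\qquad
|K|=\frac12\int h_K\,d\sigma ,
\end{equation}
see \cite{S}. For a polygon, $\sigma$ has an atom at each outer normal, with mass
equal to the length of the corresponding side. We put $\mu=\sigma/L$.

Let $H$ be the real space $W^{1,2}(\R\times S^1)$, with the norm
$$\|w\|^2=\iint(w_t^2+a^2w^2+\beta w_\theta^2)\,dt\,d\theta .$$
For $w\in H$, the map $\theta\mapsto w(\cdot,\theta)$ is continuous into
$L^2(\R)$. A hat denotes the unitary Fourier transform in $t$, with dual variable
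$\tau$. Then
\begin{equation}\label{norm}
\|w\|^2=\beta\iint(|\hat w_\theta|^2+\kappa^2|\hat w|^2)\,d\theta\,d\tau,
\qquad \kappa=\kappa(\tau)=\sqrt{\frac{a^2+\tau^2}{\beta}} .
\end{equation}
Define
$$P_\sigma(w)=\beta\iint e^{pt/2}(e^{-at}-w)_+\,dt\,d\sigma(\theta),\qquad
J_\sigma(w)=\tfrac12\|w\|^2+P_\sigma(w).$$
We often use the relations $\beta+\ep=1$, $p/2+a=1$ and $p/2-a=\beta$.

The Green function of $-d^2/d\theta^2+\kappa^2$ on $S^1$ is
$$G_\kappa(\theta)=\frac{\cosh\kappa(\pi-|\theta|)}{2\kappa\sinh\pi\kappa}
=\frac1{2\pi}\sum_{k\in{\bf Z}}\frac{e^{ik\theta}}{k^2+\kappa^2},
\qquad |\theta|\le\pi .$$
Put $E_\kappa(\mu)=\iint G_\kappa(\theta-\theta')\,d\mu(\theta)\,d\mu(\theta')$.
If $\mu_N$ consists of $N$ equally spaced atoms of mass $1/N$, the series gives
\begin{equation}\label{Lambda}
E_\kappa(\mu_N)=\frac{\beta}{\Lambda_N},\qquad\text{where}\quad
\Lambda_N(\tau)=2N\beta\kappa\tanh\frac{\pi\kappa}N .
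\end{equation}

\begin{Thm}\label{two}
Let $K\subset\R^2$ be compact and convex, with perimeter $L>0$.

\smallskip
(a) For every $w\in H$, we have $\cp(K)\le pJ_\sigma(w)$.

\smallskip
(b) If $g\in L^2(\R)$ and $0\le g(t)\le\beta Le^{pt/2}$, then
$$\frac1p\cp(K)\ge\int e^{-at}g\,dt-\frac1{2\beta}\int
E_\kappa(\mu)\,|\hat g|^2\,d\tau .$$
\end{Thm}

\noindent Part (b) leads to the following stronger form of \eqref{PSineq}.

\begin{Thm}\label{stab}
There is a $\delta_p>0$, depending only on $p$, such that
$$\cp(K)\ge\gamma_2\,C(L)\Big(1+\delta_p\frac{|K|}{L^2}\Big)$$
for every compact convex $K\subset\R^2$ with $L>0$.
\end{Thm}

Call $K$ {\it equipotential} if $K=\{u\ge s\}$, where $0<s<1$ and $u$ is the
capacitary function of a convex set with interior (see Lemma \ref{Lewis}). Such
sets have an exact formula for their capacity, which we prove in Section 2.2.

\begin{Lemma}\label{lin}
If $K$ is equipotential, then $J_\sigma$ has a minimizer $w\in H$ with
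$w\le e^{-at}$, and $\cp(K)=pJ_\sigma(w)$.
\end{Lemma}

\pf{Theorem \ref{two}} By Lemma \ref{approx} there are equipotential sets
$K_j\supset K$ with $\cp(K_j)\to\cp(K)$, whose length measures $\sigma_j$ converge
weakly to $\sigma$.

(a) Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ for $t\le0$ and $\chi=0$
for $t\ge1$. Put $\chi_T(t)=\chi(t-T)$ and $w_T=\chi_Tw+(1-\chi_T)e^{-at}$. Then
$w_T\to w$ in $H$ as $T\to\infty$, and
$$(e^{-at}-w_T)_+=\chi_T\,(e^{-at}-w)_+ .$$
Since $e^{pt/2}\chi_T\in L^2(\R)$ and $e^{\beta t}\chi_T\in L^1(\R)$, the inner
integral in $P_\sigma(w_T)$ is a finite continuous function of $\theta$. So Lemma
\ref{lin} gives
$$\frac1p\cp(K)\le\lim_jJ_{\sigma_j}(w_T)=J_\sigma(w_T)
\le\tfrac12\|w_T\|^2+P_\sigma(w).$$
Now let $T\to\infty$.

(b) We first record the embedding inequality
\begin{equation}\label{emb}
\Big|\int f\,d\mu\Big|^2\le E_\kappa(\mu)\int_{S^1}(|f'|^2+\kappa^2|f|^2)\,d\theta,
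\qquad f\in W^{1,2}(S^1).
\end{equation}
Indeed, $\psi=G_\kappa*\mu$ satisfies
$\int f\,d\mu=\int(f'\psi'+\kappa^2f\psi)\,d\theta$. Taking $f=\psi$ shows that
$\int(\psi'^2+\kappa^2\psi^2)\,d\theta=E_\kappa(\mu)$, and \eqref{emb} follows
from the Cauchy--Schwarz inequality.

Suppose that $K$ is equipotential. Let $w$ be as in Lemma \ref{lin}, and put
$W(t)=\int w(t,\theta)\,d\mu(\theta)$. Since $w\le e^{-at}$,
$$P_\sigma(w)=\beta L\int e^{pt/2}(e^{-at}-W)\,dt\ge\int g\,(e^{-at}-W)\,dt .$$
By Plancherel's theorem, \eqref{emb} and \eqref{norm},
\begin{align*}
\int gW\,dt&\le\int|\hat g|\,E_\kappa(\mu)^{1/2}
\Big(\int_{S^1}(|\hat w_\theta|^2+\kappa^2|\hat w|^2)\,d\theta\Big)^{1/2}d\tau\\
&\le\frac12\|w\|^2+\frac1{2\beta}\int E_\kappa(\mu)|\hat g|^2\,d\tau .
\end{align*}
Since $\cp(K)/p=\frac12\|w\|^2+P_\sigma(w)$, these two estimates prove (b) for
such $K$.

In general, apply this to $K_j$. The same $g$ is allowed, because the perimeter of
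$K_j$ is at least $L$. The numbers $E_\kappa(\mu_j)$ converge to $E_\kappa(\mu)$,
and they are bounded by $G_{a/\sqrt\beta}(0)$. Dominated convergence finishes the
proof. $\Box$

\subsection{The Legendre transform and Green's identity}

\pf{Lemma \ref{lin}} We may assume that the origin is interior to $K$. Let $u$ be
the capacitary function of $K$. By Lemma \ref{Lewis} and the remark after it, $u$
is smooth up to $\partial K$ from outside, $\nabla u\ne0$ there, and the level
curves $\{u=s\}$, $0<s<1$, and $\partial K$ have positive curvature.

\medskip
{\it Step 1: the equation for the support function.} Let $h(s,\theta)$ be the
support function of $\{u\ge s\}$, for $0<s\le1$. It is smooth, and
$\rho=h+h_{\theta\theta}>0$. With $e^\perp=(-\sin\theta,\cos\theta)$, the boundary
point with outer normal $e$ is $x=he+h_\theta e^\perp$. Hence
$$dx=(h_se+h_{s\theta}e^\perp)\,ds+\rho\,e^\perp d\theta .$$
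At this point $\nabla u=-qe$ with $q>0$. Differentiating $u(x)=s$ gives
$q=-1/h_s$.

The field $q^\beta e$ is divergence free. So the form
$q^\beta e^\perp\cdot dx=q^\beta(h_{s\theta}\,ds+\rho\,d\theta)$ is closed, that
is,
\begin{equation}\label{closed}
\partial_s(q^\beta\rho)=\partial_\theta(q^\beta h_{s\theta}).
\end{equation}
Since $q_s=q^2h_{ss}$ and $q_\theta=q^2h_{s\theta}$, this reads
\begin{equation}\label{heq}
\beta(\rho h_{ss}-h_{s\theta}^2)=h_s^2 .
\end{equation}
In particular, $h_{ss}>0$ and $q_s>0$.

Write $Q(\theta)=q(1,\theta)$ and $\rho_K=\rho(1,\cdot)$, so that
$d\sigma=\rho_K\,d\theta$. By \eqref{closed}, $\int q^\beta\rho\,d\theta$ does not
depend on $s$. The coarea formula therefore gives
\begin{equation}\label{flux}
\cp(K)=\int_0^1\!\!\int_{S^1}q^\beta\rho\,d\theta\,ds=\int Q^\beta\,d\sigma .
\end{equation}

Comparison with multiples of the $p$-harmonic function $|x|^{-\ep/\beta}$ shows
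that $\{u\ge s\}$ lies between two centered discs with radii comparable to
$s^{-\beta/\ep}$. Thus, with positive constants $c_i$ depending on $K$ and $p$,
\begin{equation}\label{hbd}
c_1s^{-\beta/\ep}\le h\le c_2s^{-\beta/\ep},\qquad |h_\theta|\le c_3h .
\end{equation}
As $h$ is convex in $s$ and tends to infinity, $q\to0$ when $s\to0$. So
$(s,\theta)\mapsto(q,\theta)$ is a diffeomorphism onto $\{0<q\le Q(\theta)\}$.

\medskip
{\it Step 2: linearization.} On this set define
$$Z(q,\theta)=\min_{0<s\le1}\,\{s+qh(s,\theta)\}.$$
By convexity, the minimum is attained at the $s$ for which $1+qh_s=0$.
Differentiating, we get
$$Z_q=h,\quad Z_\theta=qh_\theta,\quad Z_{qq}=-\frac{h_s^2}{qh_{ss}},\quad
Z_{\theta\theta}=q\Big(h_{\theta\theta}-\frac{h_{s\theta}^2}{h_{ss}}\Big).$$
So \eqref{heq} becomes $q^2Z_{qq}+\beta(qZ_q+Z_{\theta\theta})=0$. With $q=e^t$,
this is
$$Z_{tt}-\ep Z_t+\beta Z_{\theta\theta}=0\quad\text{in }
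\Omega=\{(t,\theta):e^t<Q(\theta)\}.$$

Let $v=Z-e^th_K$ in $\Omega$, and $v=1$ elsewhere on $\R\times S^1$. Taking $s=1$
in the minimum shows that $v\le1$. On $\partial\Omega$ the minimizing $s$ is $1$,
so $v=1$ and $v_t=v_\theta=0$ there. Thus $v$ is $C^1$ and piecewise smooth.

For small $q$, taking $s=q^\ep$ and using \eqref{hbd} gives $0<Z\le(1+c_2)q^\ep$.
Also $0<Z_t=qh\le Z$ and $|Z_\theta|\le c_3Z$. Hence $v$ and its first derivatives
are $O(e^{\ep t})$ as $t\to-\infty$.

It follows that $w=e^{-at}v$ belongs to $H$. It satisfies $w\le e^{-at}$, with
equality outside $\Omega$, and it is a weak solution of
\begin{equation}\label{weq}
-w_{tt}+a^2w-\beta w_{\theta\theta}=\beta e^{pt/2}\rho_K(\theta)\,{\bf 1}_\Omega .
\end{equation}
The right side is in $L^2$, so any function in $H$ may be used as a test function.

\medskip
{\it Step 3: the minimum and its value.} For every $\tilde w\in H$,
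$$J_\sigma(\tilde w)\ge\tfrac12\|\tilde w\|^2
+\beta\iint_\Omega e^{pt/2}(e^{-at}-\tilde w)\,dt\,d\sigma ,$$
with equality when $\tilde w=w$. By \eqref{weq}, $w$ minimizes the right side. So
$w$ minimizes $J_\sigma$.

Let $P=P_\sigma(w)$. Testing \eqref{weq} with $w$ and using \eqref{flux}, we
obtain Green's identity in the form
$$\|w\|^2=\beta\iint_\Omega e^{\beta t}\,dt\,d\sigma-P=\cp(K)-P .$$
The functions $w_c(t,\theta)=e^{ac}w(t+c,\theta)$ satisfy
$J_\sigma(w_c)=\frac12e^{\ep c}\|w\|^2+e^{-\beta c}P$. This is least at $c=0$, so
$\ep\|w\|^2=2\beta P$. Since $\ep+2\beta=p$, the last two identities give
$$P=\frac{\ep}{p}\cp(K),\qquad \|w\|^2=\frac{2\beta}p\cp(K).$$
Therefore $J_\sigma(w)=\cp(K)/p$. $\Box$

\subsection{The optimal potential on the circle}

Among all probability measures, the constant in \eqref{emb} is largest for one
Dirac mass. The next lemma shows that among normalized length measures it is
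largest for two antipodal masses, whatever the value of $\kappa$.

\begin{Lemma}\label{circle}
There is an absolute constant $c_0>0$ such that, for all $K$ and $\kappa>0$,
$$E_\kappa(\mu)\le E_\kappa(\mu_2)
\Big(1-4\pi c_0\tanh^2\frac{\pi\kappa}2\cdot\frac{|K|}{L^2}\Big).$$
\end{Lemma}

\noindent{\it Proof.} For $|\theta|\le\pi$, put $x=(\pi-|\theta|)/2\in[0,\pi/2]$.
By the convexity of $\sinh$,
$$\frac{G_\kappa(\theta)-G_\kappa(\pi)}{G_\kappa(0)-G_\kappa(\pi)}
=\frac{\sinh^2\kappa x}{\sinh^2(\pi\kappa/2)}\le\frac{4x^2}{\pi^2}.$$
The quotient $(\sin^2x-4x^2/\pi^2)/(x\sin2x)$ is positive on $(0,\pi/2)$. Its
limits at the endpoints are $(1-4/\pi^2)/2$ and $4/\pi^2$. So it has a lower bound
$c_0>0$, and
$$\frac{4x^2}{\pi^2}\le\sin^2x-c_0\,x\sin2x
=\frac{1+\cos\theta}2-\frac{c_0}2(\pi-|\theta|)\sin|\theta| .$$
Replace $\theta$ by $\theta-\theta'$, taken modulo $2\pi$, and integrate against
$\mu\otimes\mu$. The cosine contributes nothing, by \eqref{sigma}. The last term
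is evaluated in Lemma \ref{area}. We get
$$E_\kappa(\mu)\le\frac{G_\kappa(0)+G_\kappa(\pi)}2
-2\pi c_0\big(G_\kappa(0)-G_\kappa(\pi)\big)\frac{|K|}{L^2}.$$
The first term is $E_\kappa(\mu_2)=\coth(\pi\kappa/2)/(4\kappa)$, and
$G_\kappa(0)-G_\kappa(\pi)=\tanh(\pi\kappa/2)/(2\kappa)$. The lemma follows.
$\Box$

\pf{Theorem \ref{stab}} Both sides are homogeneous of degree $\ep$ under
dilations. So we may assume that $L$ is the number $L_2$ of Lemma \ref{profile}.
Let $g$ and $\Gamma=\gamma_2C(L)$ be as in that lemma, with $N=2$. Put
$$d=4\pi c_0\tanh^2\Big(\frac{\pi a}{2\sqrt\beta}\Big)\frac{|K|}{L^2}.$$
Since $\kappa\ge a/\sqrt\beta$, Lemma \ref{circle} and \eqref{Lambda} give
$E_\kappa(\mu)\le(1-d)\beta/\Lambda_2$. By Theorem \ref{two}(b) and \eqref{gint},
\begin{equation}\label{chain}
\cp(K)\ge p\Gamma-(1-d)\beta\Gamma=\Gamma(1+\beta d).
\end{equation}
This is the assertion, with
$\delta_p=4\pi c_0\beta\tanh^2(\pi a/(2\sqrt\beta))$. $\Box$

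\section{Polygons: upper bounds and sharpness}

We now apply Theorem \ref{two}(a), with a test function that has the same profile
in the direction of every outer normal.

\pf{Theorem \ref{poly}} By scaling, assume that $L=L_N$. Let $g$, $W$ and
$\Gamma=\gamma_NC(L)$ be as in Lemma \ref{profile}. The outer normals
$\theta_1,\dots,\theta_k$ of $K$, where $k\le N$, cut $S^1$ into arcs of lengths
$\omega_1,\dots,\omega_k$. On the $i$-th arc, with midpoint $m_i$, define
$$\hat w(\tau,\theta)=\hat W(\tau)\,
\frac{\cosh\kappa(\theta-m_i)}{\cosh(\kappa\omega_i/2)} .$$
Then $w$ is real, and $w(\cdot,\theta_i)=W$ for each $i$. By \eqref{norm} and the
concavity of $\tanh$ on $[0,\infty)$,
\begin{equation}\label{gaps}
\|w\|^2=\int2\beta\kappa\sum_{i=1}^k\tanh\frac{\kappa\omega_i}2\;|\hat W|^2\,d\tau
\le\int\Lambda_N|\hat W|^2\,d\tau .
\end{equation}
Here we added $N-k$ arcs of length zero before applying Jensen's inequality. So
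$w\in H$, and Theorem \ref{two}(a) and \eqref{Wint} give
$$\cp(K)\le pJ_\sigma(w)\le\beta\Gamma+\ep\Gamma=\Gamma .$$
This proves \eqref{polyineq}.

If $K$ is a regular $N$-gon, then $\mu=\mu_N$. By Theorem \ref{two}(b),
\eqref{Lambda} and \eqref{gint}, we have $\cp(K)\ge p\Gamma-\beta\Gamma=\Gamma$.
So equality holds.

Conversely, suppose that $\cp(K)=\Gamma$. Then \eqref{gaps} is an equality. Strict
concavity forces $k=N$ and $\omega_i=2\pi/N$ for all $i$, so $w$ is invariant
under rotation by $2\pi/N$. Also $pJ_\sigma(w)=\cp(K)$, so $w$ minimizes
$J_\sigma$, by Theorem \ref{two}(a).

Since $W$ is bounded, there is a $t_1$ with $e^{-at}-W(t)\ge1$ for $t\le t_1$.
Choose a smooth $\zeta_1\ge0$ with compact support in
$\{t<t_1,\ |\theta-\theta_1|<\pi/N\}$, not identically zero on $\theta=\theta_1$.
Let $\zeta_i$ be its rotation to $\theta_i$, and let $\ell_i$ be the length of the
$i$-th side. Varying $w$ in the direction $\zeta_i$ gives
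$$\langle w,\zeta_i\rangle_H=\beta\ell_i\int e^{pt/2}\zeta_1(t,\theta_1)\,dt .$$
The left side does not depend on $i$. Hence all the $\ell_i$ are equal, and $K$ is
regular. $\Box$

\pf{Theorem \ref{main}} Theorem \ref{stab} gives \eqref{PSineq}. A convex set with
$L>0$ that is not a segment has positive area, so for it the inequality is strict.
For a segment, equality holds by Theorem \ref{poly} with $N=2$. $\Box$

\section{Equations with a potential in $L^1$}

The equation in Corollary \ref{cor} is understood in the sense of distributions.

\pf{Corollary \ref{cor}} We can approximate $u$ in $W_0^{1,p}(D)$, and almost
everywhere, by uniformly bounded test functions. Using them in the equation gives
$\int|\nabla u|^p=\int V|u|^p$. Next, extend $|u|$ by zero and mollify. The
mollified functions converge in $W^{1,p}(\R^2)$ and uniformly on $K$. So the
definition of capacity gives the first step of the chain
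$$m^p\|u\|_\infty^p\cp(K)\le\int_D|\nabla u|^p\,dx=\int_DV|u|^p\,dx
\le\|V_+\|_1\|u\|_\infty^p .$$
Now \eqref{lyap} follows from Theorem \ref{main}.

For sharpness, let $K$ be a segment and let $0<\delta<1/2$. Choose an
equipotential $K'\supset K$ with $\cp(K')<\cp(K)+\delta$, and let $U$ be its
capacitary function. Take a smooth nonincreasing $\chi$ that equals $1$ on
$[0,1-\delta]$ and vanishes near $1$. On $D=\{U>\delta\}$ put
$$u=\int_\delta^{U}\chi(s)^{1/\beta}\,ds .$$
Then $u\in W_0^{1,p}(D)$ is positive and equals $\|u\|_\infty$ on $K$. Moreover,
$$-\Delta_pu=-\chi'(U)|\nabla U|^p\ge0 .$$
The flux of $U$ through each level curve is $\cp(K')$, as in \eqref{flux}. So the
integral of $-\Delta_pu$ is $\cp(K')$, by the coarea formula. Where
$\Delta_pu\ne0$ we have $u\ge1-2\delta$. Hence $V=-u^{1-p}\Delta_pu$ is bounded and
nonnegative, and
$$\|V\|_1\le(1-2\delta)^{1-p}\big(\gamma_2C(L)+\delta\big).$$
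Let $\delta\to0$. $\Box$

\section{Appendix}

\subsection{Capacitary functions and length measures}

The following result is due to Lewis \cite{Le}. See also \cite{CS}.

\begin{Lemma}\label{Lewis}
Let $K\subset\R^2$ be compact and convex, with nonempty interior. There is a
unique continuous $u$ on $\R^2$ that equals $1$ on $K$, is $p$-harmonic outside
$K$, and tends to $0$ at infinity. It satisfies $\cp(K)=\int|\nabla u|^p\,dx$.
Outside $K$ it is smooth, with $0<u<1$ and $\nabla u\ne0$. For $0<s<1$, the set
$\{u\ge s\}$ is convex, and its boundary has positive curvature.
\end{Lemma}

\noindent We call $u$ the {\it capacitary function} of $K$. By uniqueness, the
capacitary function of $\{u\ge s\}$ is $\min(u/s,1)$. So for an equipotential set,
the smoothness and curvature properties hold up to the boundary.

\begin{Lemma}\label{approx}
Every compact convex $K\subset\R^2$ is a Hausdorff limit of equipotential sets
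$K_j\supset K$. For these sets $\cp(K_j)\to\cp(K)$, and $\sigma_j\to\sigma$ weakly.
\end{Lemma}

\noindent{\it Proof.} Let $u_j$ be the capacitary function of the closed
$1/j$-neighborhood of $K$. For $s_j$ near $1$, the set $K_j=\{u_j\ge s_j\}$
contains $K$ and lies in its $2/j$-neighborhood. If $f\in C_0^\infty$ and $f\ge1$
on $K$, then $(1+\delta)f\ge1$ on $K_j$ for any fixed $\delta>0$ and all large $j$.
This gives the convergence of the capacities. The support functions converge
uniformly and the perimeters are bounded, so $\sigma_j\to\sigma$ weakly. $\Box$

\begin{Lemma}\label{area}
Let $\psi$ be $2\pi$-periodic, with $\psi(\theta)=(\pi-|\theta|)\sin|\theta|$ for
$|\theta|\le\pi$. Then
$$\iint\psi(\theta-\theta')\,d\sigma(\theta)\,d\sigma(\theta')=4\pi|K| .$$
\end{Lemma}

\noindent{\it Proof.} We have $\psi''+\psi=2\pi\delta_0-2\cos\theta$ on $S^1$. By
\eqref{sigma}, $f=\psi*\sigma/(2\pi)$ solves $f''+f=\sigma$. So $f-h_K$ is a linear
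combination of $\cos\theta$ and $\sin\theta$. By \eqref{sigma} again,
$\int f\,d\sigma=\int h_K\,d\sigma=2|K|$. $\Box$

\subsection{The extremal profiles on the line}

\begin{Lemma}\label{profile}
Fix $N\ge2$, and put
$$L=L_N=\frac{2\pi\ep}{\beta}B_N(a)B_N(p/2),\qquad \Gamma=\gamma_NC(L).$$
There are bounded real functions $g,W\in L^2(\R)$, with
$0\le g\le\beta Le^{pt/2}$ and $W\le e^{-at}$, such that
\begin{gather}
\int e^{-at}g\,dt=\Gamma,\qquad
\int\frac{|\hat g|^2}{\Lambda_N}\,d\tau=\frac{2\beta\Gamma}p,\label{gint}\\
\int\Lambda_N|\hat W|^2\,d\tau=\frac{2\beta\Gamma}p,\qquad
\beta L\int e^{pt/2}(e^{-at}-W)\,dt=\frac{\ep\Gamma}p.\label{Wint}
\end{gather}
\end{Lemma}

\noindent{\it Proof.} Write $B=B_N$ and $A=2\pi\ep B(a)$. The definitions give
\begin{equation}\label{consts}
\beta L=A\,B(p/2),\qquad \Gamma=\frac{A\,B(a)}\beta=\frac{A^2}{2\pi\beta\ep}.
\end{equation}
Since $R(m)=\sqrt\beta\,m+O(1/m)$, the factors in \eqref{B} are $1+O(j^{-2})$,
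locally uniformly in $z$. So $B$ is analytic and has no zeros for
${\rm Re}\,z>-a$. Let
$$\Phi(z)=\frac1{(a+z)B(z)} .$$
We have $R(m)^2+\tau^2=\beta(m^2+\kappa^2)$. The product formulas for $\sinh$ and
$\cosh$ therefore give the factorization
\begin{equation}\label{WH}
\frac1{|\Phi(i\tau)|^2}
=\beta\kappa^2\prod_{j=1}^\infty\frac{1+\kappa^2/(Nj)^2}{1+\kappa^2/(Nj-N/2)^2}
=\beta\kappa^2\,\frac{\tanh(\pi\kappa/N)}{\pi\kappa/N}=\frac{\Lambda_N}{2\pi}.
\end{equation}

If $r'>r\ge a$, then $(r'+z)/(r+z)=1+(r'-r)/(r+z)$ is completely monotone on
$(-a,\infty)$. Hence so are the partial products of $B$. Since $R(0)=a$, the $k$-th
partial product of $\Phi$ is a positive multiple of
$$\frac1{R(Nk)+z}\prod_{j=1}^k\frac{R(Nj-N/2)+z}{R(Nj-N)+z},$$
which is also completely monotone. Complete monotonicity passes to finite pointwise
limits. By Bernstein's theorem (for both facts see \cite[Chapter 1]{SSV}), there
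are positive measures $b$ and $\varphi$ on $[0,\infty)$ with
$$B(z)=\int e^{-zs}\,db(s),\qquad \Phi(z)=\int e^{-zs}\,d\varphi(s),
\qquad{\rm Re}\,z>-a .$$
Taking $z=0$ shows that both measures are finite.

Let $y(t)=\min(e^{pt/2},e^{-at})$. Then $\int y^2\,dt=1/p+1/\ep=2/(p\ep)$. Define
$$g(t)=Ae^{pt/2}\int_{\{s>t\}}e^{-ps/2}\,db(s),\qquad
W(t)=\frac A{2\pi}\int y(t+s)\,d\varphi(s).$$
Both functions are bounded, and $0\le g\le AB(p/2)e^{pt/2}=\beta Le^{pt/2}$. For
$-a<{\rm Re}\,z<p/2$, Fubini's theorem and $a+p/2=1$ give
$$\int e^{-zt}g\,dt=\frac{A\,B(z)}{p/2-z},\qquad
\int e^{-zt}y\,dt=\frac1{(p/2-z)(a+z)} .$$
Taking $z=0$ shows that $g\in L^1$, hence $g\in L^2$. Taking $z=a$ gives the first
identity in \eqref{gint}. Taking $z=i\tau$ gives $\hat g=A\hat y/\Phi(i\tau)$.
Also $W\in L^2$, and $\hat W=A\,\Phi(-i\tau)\hat y/(2\pi)$. By \eqref{WH} and
\eqref{consts},
$$\int\frac{|\hat g|^2}{\Lambda_N}\,d\tau=\int\Lambda_N|\hat W|^2\,d\tau
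=\frac{A^2}{2\pi}\int y^2\,dt=\frac{2\beta\Gamma}p .$$

Finally, $A/(2\pi)=1/\Phi(a)$. Therefore
$$e^{-at}-W(t)=\frac A{2\pi}\int\big(e^{-a(t+s)}-y(t+s)\big)\,d\varphi(s)\ge0 .$$
Multiply by $\beta Le^{pt/2}$ and integrate. Since $\beta L\,\Phi(p/2)=A$, we get
$$\beta L\int e^{pt/2}(e^{-at}-W)\,dt
=\frac{A^2}{2\pi}\int_{-\infty}^0(e^{\beta t}-e^{pt})\,dt
=\frac{A^2}{2\pi\beta p}=\frac{\ep\Gamma}p .\qquad\Box$$

\end{document}
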